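\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\bf #1.} }%
{\hspace*{\fill}\rule{2.5mm}{2.5mm}\par\medskip}

\def\bfk{{\bf k}}
\def\Ass{\underline{{\cal A}{\it ss}}}
\def\sAss{{\cal A}{\it ss}}
\def\Com{{\cal C}{\it om}}
\def\opinf{\underline{\cal A}}
\def\cP{{\cal P}}\def\cO{{\cal O}}\def\cW{{\cal W}}\def\cV{{\cal V}}
\def\cL{{\cal L}}
\def\ot{\otimes}\def\pa{\partial}\def\id{{\rm id}}\def\eps{\varepsilon}
\def\Cat{{\rm Cat}}\def\Sch{{\rm Sch}}
\def\br#1{\langle #1\rangle}

\title{Associahedra, co-associative diagonals and\\
the exponential growth of Hopf models}
\author{Claude}
\date{Autonomous unpublished manuscript}

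\begin{document}
\maketitle

\begin{abstract}
Markl and Shnider proved that the minimal model of the associative operad,
which has one generator in each arity, carries no co-associative diagonal.
We prove that, over any nonzero commutative ring, every quasi-free model
that does carry one has at least $\Cat_{n-1}/F_n=(2.472\ldots)^{n+o(n)}$
generators of arity $n$, where $\Cat_n$ and $F_n$ are the Catalan and
Fibonacci numbers. The least possible number of generators is therefore
$2^{\Theta(n)}$. We also construct such a model which is smaller than the
$W$-construction and optimal in arities $\leq 4$, and extend the lower bound
to symmetric operads, including the commutative and Gerstenhaber operads.
\end{abstract}

{\small\noindent
\begin{tabular}{@{}ll}
{\bf Contents:}
&\ref{intro}. Introduction\\
&\ref{models}. Hopf models and their indecomposables\\
&\ref{calculus}. Calculus of idempotents and sequences\\
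&\ref{covering}. The covering property\\
&\ref{quotient}. A Hopf quotient of the $W$-construction\\
&\ref{main}. Non-existence of small Hopf models\\
&\ref{postponed}. Postponed proofs
\end{tabular}}

\section{Introduction}
\label{intro}

This paper asks how many operations a homotopy associative algebra must have
if its tensor product is to be strictly associative. A notion of homotopy
associative algebra is given by a quasi-free resolution $\cP\to\Ass$ of the
non-$\Sigma$ operad for associative algebras. A morphism of dg-operads
$\Delta:\cP\to\cP\ot\cP$, called a {\em diagonal\/}, defines a tensor product
of $\cP$-algebras, and strict associativity of this product is expressed by
\[
(\Delta\ot\id)\Delta=(\id\ot\Delta)\Delta .
\]
We call a resolution with such a diagonal a {\em Hopf model\/} of $\Ass$, and
write $g_n(\cP)$ for the number of its generators of arity $n$.

The smallest resolution is the $A_\infty$-operad $\opinf$ of cellular chains
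on the associahedra $K_n$, with $g_n(\opinf)=1$. Explicit diagonals on
$\opinf$ were constructed in~\cite{SU,MS,Loday,MTTV}. Markl and
Shnider~\cite[Theorem~13]{MS} showed, by a computation in arity~$4$ over a
field of characteristic $\neq2$, that no diagonal on $\opinf$ is
co-associative. Laplante-Anfossi and Mazuir~\cite{LM} later proved a companion
statement: no universal tensor product of $A_\infty$-morphisms is compatible
with composition. Arkhipov and Poliakova~\cite{AP} proposed a higher structure
to replace co-associativity.

Larger resolutions can be Hopf models. The standard example is the operad
$\cW$ of cubical chains on the Boardman-Vogt $W$-construction~\cite{BV,MS}.
Here $g_n(\cW)=\Sch_n$, the number of planar rooted trees with $n$ leaves and
no unary vertices. These numbers are $1,1,3,11,45,\ldots$ for $n=1,2,\ldots$,
and their exponential growth rate is $3+2\sqrt2$. Loday~\cite{Loday} obtained
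another co-associative diagonal from a triangulation of $K_n$ with
$(n-1)^{n-3}$ top simplices.

As far as we know, no lower bound beyond the Markl-Shnider theorem was
available, so a Hopf model with boundedly many generators in each arity was not
excluded. Our main result, Theorem~\ref{thm-main}, says that {\em every\/}
Hopf model of $\Ass$ satisfies
\begin{equation}
\label{bound}
g_n(\cP)\ \geq\ \frac{\Cat_{n-1}}{F_n},\qquad n\geq2 .
\end{equation}
Here $\Cat_{n-1}=\frac1n\binom{2n-2}{n-1}$ counts planar binary trees with $n$
leaves, and $F_1=F_2=1$, $F_n=F_{n-1}+F_{n-2}$. The case $n=4$ reads
$g_4\geq5/3$ and contains the Markl-Shnider theorem, now in every
characteristic. As $n\to\infty$, the bound shows that the exponential size of
the $W$-construction is unavoidable.

In the opposite direction, Theorem~\ref{thm-V} gives a Hopf model with
$g_n=\Sch_{n-1}$. The best possible exponential growth rate lies between
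$2(\sqrt5-1)=2.472\ldots$ and $3+2\sqrt2=5.828\ldots$; we do not determine its
exact value. Theorem~\ref{thm-sym} extends~(\ref{bound}) to symmetric operads.

The idea behind~(\ref{bound}) is as follows. A cube with the Serre diagonal
has an initial and a terminal vertex, and each facet contains one of the two.
Co-associativity allows us to assign, in the same spirit, an initial tree $s$
and a terminal tree $t$ to each element of a suitable basis of generators of
$\cP(n)$. We prove that for every binary tree $v$ there is a generator such
that each internal edge of $v$ occurs in $s$ or in $t$. We then show that one
pair $(s,t)$ can serve at most $F_n$ binary trees.

There is a parallel with commutative algebra, where a minimal free resolution
need not admit an associative product. Our use of a universal dg-algebra
resembles the use of the Taylor resolution in~\cite{Katthan}.

\section{Hopf models and their indecomposables}
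\label{models}

The ground ring $\bfk$ is commutative and nonzero. Operads live in
${\mathbb Z}$-graded chain complexes, satisfy $\cP(0)=0$ and $\cP(1)=\bfk$,
and are non-$\Sigma$ unless we call them symmetric. Symmetric operads are
considered only over a field. An operad is {\em quasi-free\/} if, as a graded
operad, it is free on a collection of free $\bfk$-modules. We denote by
$\sAss$ and $\Com$ the symmetric operads for associative and commutative
algebras.

\begin{definition}
A Hopf model of $\Ass$ is a quasi-free operad $\cP$ with a quasi-isomorphism
$\rho:\cP\to\Ass$ and a co-associative diagonal $\Delta$ such that
$(\rho\ot\rho)\Delta=\Delta_{\Ass}\,\rho$, where $\Delta_{\Ass}$ is the
standard diagonal. Hopf models of $\sAss$ are defined in the same way.
\end{definition}

No counit is required. If $\cP$ is non-negatively graded, the last condition
says that $\Delta$ induces the standard diagonal on $H_0$, which is the
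convention of~\cite{MS}.

A {\em bracket\/} is a subset $\delta\subset[n]=\{1,\ldots,n\}$ with
$2\leq|\delta|\leq n-1$. For non-$\Sigma$ operads only intervals are allowed.
Two brackets {\em cross\/} if they are neither nested nor disjoint. We
identify a rooted tree with leaves $[n]$ with the set of its internal edges,
so a {\em tree\/} is a set of pairwise non-crossing brackets. The binary trees
are the maximal ones, and they have $n-2$ elements.

Let $\cP_\delta\subset\cP(n)$ be the image of the composition
$\cP(n-|\delta|+1)\ot\cP(|\delta|)\to\cP(n)$ in which the inner operation
receives the inputs $\delta$. Put
\[
Q\cP(n):=\cP(n)\Big/\sum_\delta\cP_\delta,\qquad
g_n(\cP):={\rm rank}\ Q\cP(n).
\]
For quasi-free $\cP$, this is the number of generators of arity $n$. In that
case $\cP(n)$ is a direct sum indexed by trees, and $\cP_\delta$ is the sum
over the trees containing $\delta$. Hence
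\begin{equation}
\label{sep}
\cP_\gamma\cap\cP_\delta=0\ \mbox{ whenever $\gamma$ and $\delta$ cross.}
\end{equation}

Recall that $\opinf(n)$ has a basis of suitably oriented planar trees $G$,
with $\deg G=n-2-|G|$ and
\begin{equation}
\label{bdry}
\pa G=\sum\pm\, G\cup\{\delta\},
\end{equation}
the sum running over the intervals $\delta\notin G$ that cross no bracket of
$G$. The generator $\mu_n$ is the corolla $G=\emptyset$.

Let $\rho:\cP\to\cO$ be a quasi-isomorphism to an operad with zero
differential, and let $m\in\cO(2)_0$ be associative. Then there is a morphism
of non-$\Sigma$ operads
\begin{equation}
\label{lift}
\psi:\opinf\to\cP,\qquad \rho\psi(\mu_2)=m .
\end{equation}
Indeed, choose a cycle $\psi(\mu_2)$ lifting $m$. For $n\geq3$, the element
$\psi(\pa\mu_n)$ is inductively a cycle of the acyclic complex $\ker\rho$, and
we choose $\psi(\mu_n)\in\ker\rho$ with this boundary.

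The lower bound will use only the following properties.

\begin{definition}
An operad $\cP$ over a field, symmetric or not, is admissible if it
satisfies~(\ref{sep}) and is equipped with a co-associative diagonal, a counit
$\eps$ for this diagonal, and a morphism of non-$\Sigma$ operads
$\psi:\opinf\to\cP$ with $\eps\psi(\mu_2)\neq0$.
\end{definition}

A counit is a morphism $\eps:\cP\to\Ass$, or $\eps:\cP\to\Com$ in the
symmetric case, with $(\eps\ot\id)\Delta=\id=(\id\ot\eps)\Delta$. The next
lemma supplies it.

\begin{lemma}
\label{corner}
Suppose $\cP$ satisfies the conditions of admissibility, except that the
morphism $\eps$ is only assumed to satisfy $(\eps\ot\eps)\Delta=\eps$. Then
$\Pi:=(\eps\ot\id\ot\eps)(\Delta\ot\id)\Delta$ is an idempotent endomorphism
of $\cP$, its image $\cP'$ is admissible, and $g_n(\cP')\leq g_n(\cP)$.
\end{lemma}

\begin{pf}
The map $\Pi$ is a composite of operad morphisms. The graded dual $R$ of
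$\cP(n)$ is an associative dg-algebra, possibly without unit, in which $\eps$
is a closed idempotent. The transpose of $\Pi$ is $r\mapsto\eps r\eps$. So
$\Pi$ is idempotent, and $\cP'(n)$ with the diagonal $(\Pi\ot\Pi)\Delta$ has
as its dual the algebra $\eps R\eps$ with unit $\eps$. Thus this diagonal is
co-associative and counital. Being a suboperad, $\cP'$ inherits~(\ref{sep}).
Being a retract, it has $g_n(\cP')\leq g_n(\cP)$. Finally
$\eps\Pi\psi=\eps\psi$.
\end{pf}

\section{Calculus of idempotents and sequences}
\label{calculus}

In this section and the next, $\cP$ is admissible and $n\geq3$. Then $\cP(n)$
is a counital dg-coalgebra, and each $\cP_\delta$ is a dg-subcoalgebra because
compositions are coalgebra maps. Let $(R,d)$ be the graded dual of $\cP(n)$.
Restriction of functionals to $\cP_\delta$ is a morphism of dg-algebras.

\begin{lemma}
\label{idem}
There are orthogonal idempotents $e_s\in R^0$, indexed by trees $s$, such that
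$\sum_se_s=1$ and $e_s$ vanishes on $\cP_\delta$ whenever $\delta\notin s$.
\end{lemma}

\begin{pf}
The space $C:=\cP(n)_0$, with the $(0,0)$-component of $\Delta$, is a
coalgebra with dual algebra $R^0$. We use its coradical filtration
$C^{(0)}\subset C^{(1)}\subset\cdots$, see~\cite[Chapter~5]{Mont}. It is
exhaustive, $C^{(0)}$ is the direct sum of the simple subcoalgebras, and
$\Delta C^{(j)}\subset\sum_iC^{(i)}\ot C^{(j-i)}$.

For a simple subcoalgebra $S\subset C$, the set
$s(S):=\{\delta;\ S\subset\cP_\delta\}$ is a tree by~(\ref{sep}). On $C^{(0)}$
let $e_s$ be $\eps$ on those $S$ with $s(S)=s$, and zero on the others. The
algebra $R^0$ is the inverse limit of the algebras $(C^{(j)})^*$, and the
transition maps are surjective with square-zero kernels. Our finite family
therefore lifts, step by step, to orthogonal idempotents of $R^0$ with sum
$1$.

If $\delta\notin s$, then $e_s$ vanishes on all simple subcoalgebras of
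$C\cap\cP_\delta$. Hence $e_s=e_s^{j+1}$ vanishes on the $j$-th term of the
coradical filtration of $C\cap\cP_\delta$, for every $j$.
\end{pf}

For a finite set $X$, let $EX$ be the simplicial set whose $k$-simplices are
all sequences $w=(a_0,\ldots,a_k)$ in $X$. Faces delete an entry and
degeneracies repeat one. Its normalized chain complex $N(EX)$ is spanned by
the sequences with $a_{i-1}\neq a_i$ for all $i$. Given orthogonal idempotents
$f_a\in R^0$, $a\in X$, with sum $1$, we put for such a sequence
\[
\theta(w):=f_{a_0}\,df_{a_1}\cdots df_{a_k}\in R^k .
\]
The following lemma is the familiar description of the universal differential
calculus on a finite set, see~\cite{DMH}.

\begin{lemma}
\label{Phi}
One has $\theta(w)\in f_{a_0}Rf_{a_k}$ and
$\theta(w)=\theta(a_0,\ldots,a_i)\,\theta(a_i,\ldots,a_k)$. The map
\[
\Phi:\cP(n)\to N(EX),\qquad \Phi(x):=\sum_w\br{\theta(w),x}\,w,
\]
commutes with the differentials, up to a sign depending only on the degree.
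\end{lemma}

\begin{pf}
From $df_b=df_b\,f_b+f_b\,df_b$ we get $f_a\,df_b=f_a\,df_b\,f_b$ for
$a\neq b$. This gives the first two claims. Since $\sum_bdf_b=0$,
\[
d\theta(a)=\sum_{c\neq a}\big(\theta(c,a)-\theta(a,c)\big),
\]
and consequently
\[
d\theta(a,b)=df_a\,df_b=\sum_{c\neq a}\theta(c,a,b)
-\sum_{c\neq a,b}\theta(a,c,b)+\sum_{c\neq b}\theta(a,b,c).
\]
By the Leibniz rule, $d\theta(w)=\sum(-1)^i\theta(w')$, summed over the pairs
$(w',i)$ such that $w'$ is non-degenerate with $i$-th face $w$. This is the
last claim.
\end{pf}

We will take for $X$ the set $2^D$ of subsets of a nonempty finite set $D$. A
{\em segment\/} of a sequence is a subsequence of consecutive entries.

\begin{definition}
A sequence of subsets of $D$ is full if one of its entries is empty and the
union of its entries is $D$. It is thin if each of its full segments
$(a_i,\ldots,a_j)$ satisfies $a_i\cap a_j\neq\emptyset$.
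\end{definition}

Suppose $w'$ arises from $w$ by deleting or repeating an entry. A full segment
of $w'$ then determines a full segment of $w$ with the same first and last
entries. So the thin sequences form a simplicial subset $Y\subset E(2^D)$, and
the sequences that are not full form a simplicial subset $Y'\subset Y$. The
key fact about them is proved in Section~\ref{postponed}.

\begin{proposition}
\label{acyclic}
The relative homology $H_*(Y,Y';\bfk)$ vanishes.
\end{proposition}

\section{The covering property}
\label{covering}

Let $I\subset R$ be the ideal of functionals vanishing on all $\cP_\delta$. It
is the graded dual of $Q\cP(n)$, and $I=\bigoplus_{s,t}e_sIe_t$. Call a pair
of trees $(s,t)$ {\em occupied\/} if $e_sIe_t\neq0$. There are at most
$g_n(\cP)$ occupied pairs.

\begin{proposition}
\label{cover}
For every binary tree $v$ there is an occupied pair $(s,t)$ with
$v\subset s\cup t$.
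\end{proposition}

\begin{pf}
In the symmetric case we renumber the inputs so that $v$ becomes planar. This
preserves the properties of the idempotents stated in Lemma~\ref{idem}. Write
$v=\{\delta_1,\ldots,\delta_m\}$ with $m=n-2$. We apply
Section~\ref{calculus} with $D=v$ and
\[
f_a:=\sum_{s;\ v\setminus s=a}e_s,\qquad a\subset v .
\]
Since $v$ is maximal, $f_\emptyset=e_v$. Lemma~\ref{idem} gives:
\begin{itemize}
\item[(i)] if $\delta\in a$, then $f_a$ vanishes on $\cP_\delta$;
\item[(ii)] if $\delta\notin v$, then $f_\emptyset$ vanishes on $\cP_\delta$.
\end{itemize}
If $f_a$ vanishes on $\cP_\delta$, so does $\theta(w)$ for each $w$ having $a$
as an entry. It follows that $\theta(w)\in I$ for every full $w$. In other
words, $\Phi(\cP_\delta)\subset N(Y')$ for all $\delta$.

Assume that no occupied pair has $v\subset s\cup t$. This means that
$f_aIf_b=0$ whenever $a\cap b=\emptyset$. By Lemma~\ref{Phi}, $\theta$ then
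vanishes on full sequences with disjoint first and last entries, and hence on
all sequences that are not thin. So $\Phi$ takes values in $N(Y)$. As
$\pa\psi(\mu_n)\in\sum\cP_\delta$, Proposition~\ref{acyclic} implies
\begin{equation}
\label{null}
\Phi\psi(\mu_n)=\pa y+y',\qquad y\in N_{m+1}(Y),\ y'\in N_m(Y').
\end{equation}

We contradict~(\ref{null}) by the argument of Sperner's lemma. Label the
subsets of $v$ by
\[
\lambda(\emptyset):=0,\qquad
\lambda(a):=\max\{i;\ \delta_i\in a\}\ \mbox{ for }a\neq\emptyset.
\]
Let $\Lambda$ be the chain map from $N(E(2^v))$ to the oriented chains of the
simplex with vertices $0,\ldots,m$ that sends $(a_0,\ldots,a_k)$ to
$[\lambda(a_0),\ldots,\lambda(a_k)]$, which is zero if a label repeats. The
simplex has no oriented $(m+1)$-chains, and a sequence carrying all labels is
full. So~(\ref{null}) gives $\Lambda\Phi\psi(\mu_n)=0$.

On the other hand, consider the $j$-cells
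$G_j:=\{\delta_{j+1},\ldots,\delta_m\}$ of $K_n$, so that $G_0=v$ and
$G_m=\mu_n$. We have $\psi(G)\in\cP_\delta$ for $\delta\in G$. By~(i), only
labels $\leq j$ occur in $\Phi\psi(G_j)$, therefore
\[
\Lambda\Phi\psi(G_j)=c_j\,[0,1,\ldots,j]\quad\mbox{for some }c_j\in\bfk .
\]
For $j\geq1$, take the boundary and compare the coefficients of
$[0,\ldots,j-1]$, using~(\ref{bdry}). The image of $G_j\cup\{\delta\}$ misses
the label $0$ if $\delta\notin v$, by~(ii), and misses the label $i$ if
$\delta=\delta_i$, by~(i). Only $\delta=\delta_j$ can contribute, so
$c_j=\pm c_{j-1}$. Finally, by~(i) again,
\[
c_0=\br{f_\emptyset,\psi(v)}=\br{1,\psi(v)}
=\pm\big(\eps\psi(\mu_2)\big)^{n-1}\neq0 .
\]
Thus $c_m\neq0$, a contradiction.
\end{pf}

\begin{example}
{\rm
For $n=4$ there are five planar brackets, the five edges of the pentagon. Two
trees contain at most four of them. So one occupied pair is not enough, and
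$g_4\geq2$. With Lemma~\ref{corner}, this explains the Markl-Shnider theorem.}
\end{example}

In higher arities we need the following count, which is also proved in
Section~\ref{postponed}. The trees in it need not be planar.

\begin{proposition}
\label{fib}
For any two trees $s,t$ with $n\geq2$ leaves, at most $F_n$ binary trees are
contained in $s\cup t$.
\end{proposition}

There are $\Cat_{n-1}$ planar binary trees with leaves $[n]$, and $(2n-3)!!$
binary trees in all. Propositions~\ref{cover} and~\ref{fib} therefore give:

\begin{corollary}
\label{adm}
An admissible operad satisfies $g_n\geq\Cat_{n-1}/F_n$ in the non-$\Sigma$
case, and $g_n\geq(2n-3)!!/F_n$ in the symmetric case.
\end{corollary}

The corollary holds for $n=2$ as well, because $\psi(\mu_2)\neq0$.

\section{A Hopf quotient of the $W$-construction}
\label{quotient}

Here we work over the integers. We recall the Hopf model $\cW$
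from~\cite[Sections~3 and~5]{MS}. The complex $\cW(n)$ consists of the
cellular chains of a cubical subdivision of $K_n$. Its cells are planar trees
$T$ whose internal edges are declared metric or non-metric, and a cell is
oriented by ordering its metric edges. Composition grafts along a new
non-metric edge and concatenates the orderings, so $\cW$ is freely generated
by the fully metric trees. One has
\[
\pa T=\sum_e\pm\,(T/e-T_e),\qquad
\Delta T=\sum_{L\sqcup M}\pm\,T/L\ot T_M .
\]
Here $e$ runs over the metric edges and $L\sqcup M$ over the decompositions of
the set of metric edges. The tree $T/L$ is obtained by contracting $L$, and
$T_M$ by making $M$ non-metric. The signs depend only on the ordered set of
metric edges and its decomposition. The counit $\eps:\cW\to\Ass$ is a
quasi-isomorphism.

Call an internal edge {\em spinal\/} if it lies on the path from the root to
the last leaf. Define $r:\cW(n)\to\cW(n)$ as follows. If $T$ has a metric
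spinal edge, then $r(T):=0$. Otherwise $r(T)$ is $T$ with all spinal edges
contracted and with the same orientation. Let $J$ be the operadic ideal
generated by the image of $\id-r$, and put $\cV:=\cW/J$.

\begin{theorem}
\label{thm-V}
The operad $\cV$ is a counital Hopf model of $\Ass$ over ${\mathbb Z}$, with
$g_n(\cV)=\Sch_{n-1}$ for all $n\geq2$.
\end{theorem}

\begin{pf}
{\em The diagonal.} We claim that $r$ commutes with $\pa$, $\Delta$ and
$\eps$. This is clear on trees with no metric spinal edge. Let $e$ be a metric
spinal edge of $T$. Then $r(T/e)=r(T_e)$, and $e$ stays metric in the other
terms of $\pa T$, so $r\pa T=0$. In each term of $\Delta T$ the edge $e$ is
metric in one factor, so $(r\ot r)\Delta T=0$. Also $\eps(T)=0$. This proves
the claim. Since
\[
\Delta(\id-r)=\big((\id-r)\ot\id+r\ot(\id-r)\big)\Delta ,
\]
the maps $\pa$, $\Delta$ and $\eps$ descend to $\cV$.

{\em Freeness.} A {\em branch\/} is either a leaf, or a metric tree together
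with a metric or non-metric root edge. Let $\br{a_1\ldots a_k}$, $k\geq1$, be
the tree whose root carries the branches $a_1,\ldots,a_k$ followed by one
leaf. Write $x*y$ for the composition at the last input of $x$. The generators
of $\cW$ are of three types:
\begin{itemize}
\item[(A)] fully metric trees with a spinal edge;
\item[(B)] fully metric trees $\br{a_1\ldots a_k}$ with $k\geq2$;
\item[(C)] fully metric trees $\br a$.
\end{itemize}
Let $J'\subset J$ be the ideal generated by the trees of type~(A) and, for the
trees of type~(B), by the differences
\begin{equation}
\label{rel}
\br{a_1\ldots a_k}-\br{a_1}*\cdots*\br{a_k},
\end{equation}
in which both terms have the same orientation.

A tree with a metric spinal edge has a factor of type~(A), so it lies in $J'$.
Grafting at leaves other than the last one shows that~(\ref{rel}) lies in $J'$
for arbitrary branches. A tree without metric spinal edges has the form
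$\br{u_1}*\cdots*\br{u_l}$ for some words $u_i$ in branches, and $r$ maps it to
$\br{u_1\ldots u_l}$. These two trees are congruent modulo $J'$. Hence $J=J'$.

Replacing each generator of type~(B) by~(\ref{rel}) is a triangular change of
free generators. So $\cV$ is free on the generators of type~(C), and there are
$\Sch_{n-1}$ of them in arity $n$.

{\em Homology.} The complex $Q\cW(n)$ is the cellular complex of the
subdivided pair $(K_n,\pa K_n)$. Its homology is ${\mathbb Z}$ in the top
degree $n-2$, generated by a signed sum of all fully metric binary trees. For
$n\geq3$, the assignment $a\mapsto\br a$ identifies $Q\cV(n)$ with a shift of
$Q\cW(n-1)$. Indeed, contracting the root edge of $a$ gives a tree of
type~(B), which is decomposable in $\cV$. The fundamental cycle of $Q\cW(n)$
projects to a top-degree cycle of $Q\cV(n)$ with coefficients $\pm1$, thus to
a generator of its homology.

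So $Q\cW\to Q\cV$ is a quasi-isomorphism of finite complexes of free abelian
groups in each arity. Filter $\cW(n)$ and $\cV(n)$ by the number of
generators in a composite. The graded pieces are sums of tensor products of
complexes of indecomposables, therefore $\cW\to\cV$ is a quasi-isomorphism.
Then so is $\eps:\cV\to\Ass$.
\end{pf}

By extension of scalars, $\cV$ gives a Hopf model over any $\bfk$.

\begin{example}
{\rm
In arities $2$ and $3$, the operad $\cV$ agrees with $\opinf$. The complex
$\cV(4)$ is the pentagon cut along one diagonal into a quadrilateral and a
triangle. The two occupied pairs are
\[
\big(((12)3)4,\ 1(2(34))\big)\quad\mbox{and}\quad
\big((1(23))4,\ 1(2(34))\big).
\]
Each of them covers $F_4=3$ of the five vertices.}
\end{example}

\section{Non-existence of small Hopf models}
\label{main}

\begin{theorem}
\label{thm-main}
Let $\cP$ be a Hopf model of $\Ass$ over a nonzero commutative ring. Then, for
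every $n\geq2$,
\[
g_n(\cP)\ \geq\ \frac{\Cat_{n-1}}{F_n}.
\]
In particular, a quasi-free resolution of $\Ass$ with
$\liminf g_n^{1/n}<2(\sqrt5-1)$ admits no co-associative diagonal lifting
$\Delta_{\Ass}$.
\end{theorem}

\begin{pf}
Put $\eps:=\rho$ and choose $\psi$ as in~(\ref{lift}), with
$\eps\psi(\mu_2)=1$. Reduce modulo a maximal ideal of $\bfk$. The result is a
quasi-free operad over a field, with the same numbers $g_n$, which satisfies
the assumptions of Lemma~\ref{corner}. Apply Corollary~\ref{adm} to its retract
$\cP'$. The last claim follows from $\Cat_{n-1}^{1/n}\to4$ and
$F_n^{1/n}\to(1+\sqrt5)/2$.
\end{pf}

\begin{corollary}
\label{growth}
Let $m_n$ be the minimum of $g_n(\cP)$ over all Hopf models of $\Ass$ over a
given field. Then
\[
\Cat_{n-1}/F_n\ \leq\ m_n\ \leq\ \Sch_{n-1},
\]
so $m_n=2^{\Theta(n)}$. Moreover $(m_2,m_3,m_4)=(1,1,3)$, and $\cV$ attains
these three values simultaneously.
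\end{corollary}

\begin{pf}
By Theorems~\ref{thm-V} and~\ref{thm-main}, it remains to exclude
$g_4(\cP)=2$. The morphism $\psi:\opinf\to\cP$ is a quasi-isomorphism. Suppose
it induces quasi-isomorphisms of indecomposables in arities $<n$. The
filtration used for Theorem~\ref{thm-V} shows that it is a quasi-isomorphism
on the decomposables of arity $n$, hence also on $Q\opinf(n)\to Q\cP(n)$. By
induction, each $Q\cP(n)$ has one-dimensional homology. So $g_n(\cP)$ is odd
whenever it is finite.
\end{pf}

A diagonal of a symmetric operad may permute the inputs differently in the two
tensor factors, so it need not come from a non-$\Sigma$ diagonal. This extra
freedom does not remove the obstruction.

\begin{theorem}
\label{thm-sym}
Let $\bfk$ be a field and $n\geq2$.
\begin{itemize}
\item[{\rm(a)}] Every Hopf model $\cP$ of $\sAss$ satisfies
$g_n(\cP)\geq n!\,\Cat_{n-1}/F_n$.
\item[{\rm(b)}] Let $\cP$ be a quasi-free symmetric operad with a
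co-associative diagonal $\Delta$. Suppose there are morphisms
$\eps:\cP\to\Com$ and $\psi:\opinf\to\cP$ with $(\eps\ot\eps)\Delta=\eps$ and
$\eps\psi(\mu_2)\neq0$. Then $g_n(\cP)\geq(2n-3)!!/F_n$.
\end{itemize}
\end{theorem}

\begin{pf}
Part~(b) follows from Lemma~\ref{corner} and Corollary~\ref{adm}.

For~(a), let $\eps_\pi(x)$ be the coefficient of $\pi\in\Sigma_n$ in
$\rho(x)\in\bfk[\Sigma_n]$. The $\eps_\pi$ are orthogonal idempotents of the
algebra dual to $\cP(n)$. The operators
\[
\Pi_\pi:=(\eps_\pi\ot\id\ot\eps_\pi)(\Delta\ot\id)\Delta
\]
are therefore mutually orthogonal projections. They preserve each $\cP_\delta$
and are conjugate under $\Sigma_n$. Hence
$g_n(\cP)\geq n!\dim\Pi_{\id}Q\cP(n)$.

The functionals $\eps_{\id}$ form a morphism from the underlying non-$\Sigma$
operad of $\cP$ to $\Ass$. By~(\ref{lift}) and Lemma~\ref{corner},
$\cP':=\Pi_{\id}\cP$ is an admissible non-$\Sigma$ operad. If $\delta$ is an
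interval, then $\Pi_{\id}\cP_\delta=\cP'_\delta$. If it is not, then
$\eps_{\id}$ vanishes on $\cP_\delta$, and so does $\Pi_{\id}$. Thus
$\Pi_{\id}Q\cP(n)\cong Q\cP'(n)$, and Corollary~\ref{adm} applies.
\end{pf}

\begin{corollary}
In characteristic zero, the minimal models of $\sAss$, of $\Com$, and of the
homology of the little $d$-disks operad, $d\geq2$, admit no co-associative
diagonal inducing the standard one on $H_0$.
\end{corollary}

\begin{pf}
These operads are Koszul. Their minimal models are non-negatively graded and
have $g_n=n!$, $(n-1)!$ and $n!$, respectively~\cite{GJ,LV}. The first case is
excluded by~(a) with $n=4$. In the other two, $H_0=\Com$, and the projection
$\eps$ to $H_0$ satisfies $(\eps\ot\eps)\Delta=\eps$. With $\psi$
from~(\ref{lift}), part~(b) gives
\[
\frac{g_n}{n!}\ \geq\ \frac{\Cat_{n-1}}{2^{n-1}F_n}\ \longrightarrow\ \infty ,
\]
a contradiction.
\end{pf}

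Corollary~\ref{growth} settles the type of growth but leaves the base of the
exponential open. We do not know whether a Hopf model of $\Ass$ can have
$\limsup g_n^{1/n}<3+2\sqrt2$.

\section{Postponed proofs}
\label{postponed}

\begin{pf}[Proof of Proposition~\ref{acyclic}]
We compute with unnormalized chains, so the relative complex is spanned by all
thin full sequences $w=(a_0,\ldots,a_k)$. Let $p$ be the largest index for
which $(a_p,\ldots,a_k)$ is full, and $q$ the smallest index for which
$(a_0,\ldots,a_q)$ is full. For $j\leq p$, thinness gives
$a_j\cap a_k\neq\emptyset$. For $j\geq q$, it gives
$a_0\cap a_j\neq\emptyset$. Since $w$ has an empty entry, it follows that
$p<q$. Write
\[
w=\sigma L\tau,\qquad \sigma:=(a_0,\ldots,a_p),\quad\tau:=(a_q,\ldots,a_k),
\]
and call $\sigma$ the {\em head\/} and $\tau$ the {\em tail\/} of $w$.

Suppose a face of $w$ is full. A final segment that is full in this face is
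also full in $w$, so the head of the face consists of entries of $\sigma$.
Likewise its tail consists of entries of $\tau$. We may therefore filter the
complex by the sum of the lengths of the head and the tail. This filtration is
finite in each degree.

The associated graded complex is a direct sum of complexes $K(\sigma,\tau)$.
Here $K(\sigma,\tau)$ is spanned by the sequences $L$ for which $\sigma L\tau$
is thin and full, with head $\sigma$ and tail $\tau$. Call these $L$
{\em allowed\/}. Up to an overall sign, the differential $\pa_0$ is the
alternating sum of the deletions of entries of $L$, with the terms that are
not allowed omitted. It suffices to contract each nonzero $K(\sigma,\tau)$.

Keep the names $a_0$, $a_p$ for the first and last entries of $\sigma$, and
$a_q$ for the first entry of $\tau$. A possibly empty sequence $L$ is allowed
if and only if
\begin{itemize}
\item[(a)] neither $\sigma L$ nor $L\tau$ is full;
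\item[(b)] both $a_pL\tau$ and $\sigma La_q$ are full;
\item[(c)] each full segment of $\sigma L\tau$ that starts in $\sigma$ and
ends in $\tau$ has intersecting first and last entries.
\end{itemize}
Since some $L$ is allowed, (b) and~(c) provide an element $x\in a_0\cap a_q$.
Fix it, and let $h(L)$ be $L$ with the entry $\{x\}$ put in front.

Inserting $\{x\}$ into a sequence that already contains $a_0$ or $a_q$ does
not affect its fullness. Every sequence mentioned in (a)--(c) contains one of
these two entries. Hence $h(L)$ is allowed if and only if $L$ is. Deleting the
first entry of $h(L)$ returns $L$, while the remaining deletions commute with
$h$, with the index shifted by one. Thus $\pa_0h+h\pa_0=\pm\id$.
\end{pf}

\begin{pf}[Proof of Proposition~\ref{fib}]
Let $\cL$ be the set of binary trees contained in $s\cup t$. We use induction
on $n$. The case $n=2$ is trivial, so let $n\geq3$.

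We regard the root as an additional leaf $0$. A bracket is then a partition of
$\{0,\ldots,n\}$ into two sides of size $\geq2$, and two brackets cross if and
only if each side of one meets each side of the other. We identify a vertex of
a tree with the partition of $\{0,\ldots,n\}$ into the sets of leaves lying
beyond its edges.

{\em Step 1: prescribed vertices.} Let $G$ be a nonempty tree whose vertices
have $p_1,p_2,\ldots$ inputs, so that $\sum(p_i-1)=n-1$. A binary tree
containing $G$ amounts to a binary tree at each vertex of $G$. The brackets of
$s$ that refine a given vertex form a tree there, and so do those of $t$. By
induction, at most $\prod F_{p_i}$ elements of $\cL$ contain $G$. Since
$F_2=1$ and $F_pF_q\leq F_{p+q-1}$,
\begin{equation}
\label{fixed}
\#\{v\in\cL;\ v\supset G\}\leq F_{n-b}\quad
\mbox{if $G$ has at least $b$ binary vertices.}
\end{equation}

Enlarging $s$ and $t$, we may assume that they are binary. A bracket common to
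$s$ and $t$ crosses nothing in $s\cup t$, so it belongs to every $v\in\cL$,
and~(\ref{fixed}) with $b=0$ finishes the proof. From now on
$s\cap t=\emptyset$.

{\em Step 2: a lattice.} For $u,v\in\cL$ put
\[
u\wedge v:=\big((u\cup v)\cap s\big)\cup(u\cap v\cap t),\qquad
u\vee v:=(u\cap v\cap s)\cup\big((u\cup v)\cap t\big).
\]
Both sets are trees and their sizes add up to $2(n-2)$, so both are binary.
Thus $\cL$ is a lattice with least element $s$ and greatest element $t$. This
is the classical lattice of maximum independent sets of a bipartite graph,
compare~\cite{DM}.

Choose a maximal chain $s=v_0<v_1<\cdots<v_l=t$. Its $j$-th step replaces
$k_j\geq1$ brackets of $s$ by $k_j$ brackets of $t$, and $\sum k_j=n-2$. The
tree $v_{j-1}\cap v_j$ has only one non-binary vertex. Otherwise, refining one
such vertex as in $v_j$ and the others as in $v_{j-1}$ would lengthen the
chain. So the $j$-th step destroys $k_j+1$ vertices and creates $k_j+1$
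vertices.

Call a destroyed vertex {\em exceptional\/} if it is not a vertex of $s$, and
a created vertex exceptional if it is not a vertex of $t$. The trees $s$ and
$t$ have no common vertex. Hence all $n-1$ vertices of $s$ get destroyed, and
all $n-1$ vertices of $t$ get created. As $\sum(k_j+1)=(n-1)+(l-1)$, the $l$
steps have at most $2(l-1)$ exceptional vertices altogether. So some step has
at most one. Fix such a step $j$, and write
\[
A:=v_{j-1}\setminus v_j,\qquad B:=v_j\setminus v_{j-1},\qquad k:=k_j .
\]
For $v\in\cL$, the element $v_{j-1}\vee(v\wedge v_j)$ lies between $v_{j-1}$
and $v_j$, so it equals one of them. Its intersection with $A\cup B$ is
$v\cap(A\cup B)$. Hence every $v\in\cL$ contains $A$ or $B$.

{\em Step 3: the surrounding edges.} Let $X_1,\ldots,X_{k+3}$ be the parts of
the non-binary vertex of $v_{j-1}\cap v_j$. We claim that a bracket $\gamma$
which crosses nothing in $A\cup B$ crosses no edge adjacent to this vertex.

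Suppose $\gamma$ crosses the edge leading to $X_1$. Both sides of $\gamma$ meet
$X_2\cup\cdots\cup X_{k+3}$, so we can choose $x_i\in X_i$, $i\geq2$, not all
on the same side. There are at least three of them, so one side receives at
least two. Choose $x_1\in X_1$ on the other side.

Now restrict everything to the leaves $x_1,\ldots,x_{k+3}$. The sides of the
brackets in $A\cup B$ are unions of the $X_i$, so $A$ and $B$ become binary
trees with no common bracket. But $\gamma$ becomes a bracket crossing nothing
in either tree, so it belongs to both. This contradiction proves the claim.

{\em Step 4: the count.} Let $v\in\cL$ contain $B$, and consider a
non-exceptional vertex created in step $j$. An internal edge $\eta$ at this
vertex belongs to $t$. It either lies in $B$ or is one of the edges of Step~3.
In the second case, a bracket $\gamma\in v$ crossing $\eta$ would belong to
$s$. It would then cross nothing in $A\subset s$ and nothing in $B\subset v$,
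contrary to Step~3. So $\eta\in v$ in both cases, by the maximality of $v$.

Thus each $v\supset B$ has all the non-exceptional created vertices. By
symmetry, each $v\supset A$ has all the non-exceptional destroyed vertices.
One of these two sets of vertices has $k+1$ elements and the other has at
least $k$. By~(\ref{fixed}),
\[
|\cL|\ \leq\ F_{n-k-1}+F_{n-k}\ =\ F_{n-k+1}\ \leq\ F_n ,
\]
which completes the induction.
\end{pf}

\end{document}
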